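\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PR}{\mathcal{P}(\R^d)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\bar\mu}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{rem}{Remark}

\title{\LARGE\bf Mean-field limit of Riesz dynamics with time-varying weights and discontinuous influence kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

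\begin{document}
\maketitle

\begin{abstract}
We prove the mean-field limit of the collective dynamics model with time-varying weights for every repulsive or conservative Riesz interaction of order $-2<s<d$, with an arbitrary bounded Lipschitz perturbation. The exchange of weight may involve any number of agents. Its kernel only has to be bounded and Lipschitz on average, so that jumps are allowed. For well-prepared data and a Lipschitz limit velocity, we obtain the optimal rate $N^{-1/d}$ in the Bounded Lipschitz distance when $s\le d-2$, and the rate $N^{s/d-1}$ in energy when $s>d-2$. The proof couples a modulated energy with a functional of Zolotarev type. For Lipschitz interactions, we also determine exactly which moduli of continuity of the influence kernel guarantee the mean-field limit.
\end{abstract}

\section*{Introduction}

A large group of interacting agents can be described either by one differential equation per agent or by a single equation for the distribution of the group. A \textit{mean-field limit} justifies the second description from the first. For Lipschitz interactions, it follows from Dobrushin's stability estimate \cite{Dob}. For singular interactions of Coulomb or Riesz type, it was obtained by the modulated energy method \cite{Due,Ser,NRS}, with sharp rates in \cite{RS,HRS1}. A different method, which allows attractive forces, is developed in \cite{NS}. In these works, the weights of the agents do not change.

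McQuade, Piccoli and Pouradier Duteil \cite{MPP} proposed a model in which each agent has both an opinion $x_i\in\R^d$ and an evolving weight of influence $m_i>0$. We consider it in the form studied in \cite{PD,AP}, with the total weight normalized to one:
\begin{equation}\label{eq:micro}
\dot x_i=\sum_{j=1}^N m_j\,\phi(x_j-x_i),\qquad \dot m_i=m_i\,S[\mu^N_t](x_i),\qquad \mu^N_t:=\sum_{i=1}^N m_i(t)\delta_{x_i(t)}.
\end{equation}
Here $S[\mu](x):=\int S(x,y_1,\dots,y_q)\,d\mu(y_1)\cdots d\mu(y_q)$, and $S$ is called the influence kernel. The expected limit is the transport equation with source
\begin{equation}\label{eq:macro}
\partial_t\mu_t+\nabla\cdot(V[\mu_t]\mu_t)=S[\mu_t]\mu_t,\qquad V[\mu](x):=\int_{\R^d}\phi(y-x)\,d\mu(y).
\end{equation}

Pouradier Duteil \cite{PD} proved the convergence of \eqref{eq:micro} to \eqref{eq:macro} for compactly supported data, when $\phi$ is Lipschitz and $S$ is bounded, Lipschitz and skew-symmetric. Later results weaken the regularity of one of the two kernels. Ben-Porat, Carrillo and Galtung \cite{BCG} treated the attractive Coulomb force in dimension one, for $q=1$ and smooth $S$. Ben-Porat, Carrillo and Jabin \cite{BCJ2}, in the work closest to ours, treated repulsive and conservative Coulomb forces in dimension $d\ge3$. They assume that $q=1$, that $S$ is a Schwartz function of $x-y$, that $\mu_0$ is Lipschitz, and that $m_i\le C/N$.

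Discontinuous influence kernels occur in the pairwise competition model of \cite{MPP}, which had to be smoothed in \cite{PD}. Its limit was derived in \cite{BCJ1} for Lipschitz $\phi$ and special initial data. Ben-Porat, Carrillo and Holzinger \cite{BCH} used relative entropy to treat bounded divergence-free forces and rough weight dynamics on the torus, for short times and small kernels. As they point out, their method does not apply to the multiplicative weight dynamics of \eqref{eq:micro}.

The aim of this paper is to cover the whole Riesz range and discontinuous influence kernels at the same time. Let $\rho$ be the Bounded Lipschitz distance, and let $g_s(x):=|x|^{-s}$ for $s>0$ and $g_0(x):=-\log|x|$. The main result is the following.

\begin{theorem}\label{th:main}
Let $\phi$ be the sum of a repulsive or conservative Riesz force of order $s\in(-2,d)$ and of a bounded Lipschitz function (Hypothesis \ref{hyp:phi}). Let $S$ be bounded, skew-symmetric and Lipschitz on average (Hypothesis \ref{hyp:S}). Let $\mu$ be a regular solution to \eqref{eq:macro} on $[0,T]$, and let $\mu^N$ be the empirical measures of solutions to \eqref{eq:micro}. Assume that $\rho(\mu_0^N,\mu_0)\to0$ and, if $s\ge0$, that at time zero
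\begin{equation}\label{eq:nonconc}
\lim_{\eta\to0}\ \limsup_{N\to\infty}\sum_{0<|x_i-x_j|<\eta}m_im_j\,g_s(x_i-x_j)=0.
\end{equation}
Then $\sup_{t\in[0,T]}\rho(\mu^N_t,\mu_t)\to0$.
\end{theorem}

For $s\le d-2$, a regular solution is simply a weak solution with bounded density and bounded support. For gradient and Hamiltonian flows, it exists for all times. For $s>d-2$, we also require H\"older regularity, as is usual with constant weights. The individual weights are not assumed to be of order $1/N$. The full statement, in Section \ref{sec:conv}, contains a stability estimate and the convergence rates. Attractive singularities and unbounded influence kernels are not covered.

Some regularity of $S$ is necessary: Theorem \ref{th:main} fails for H\"older kernels of any exponent smaller than one. More precisely, for bounded Lipschitz $\phi$, a modulus of continuity $\omega$ for $S$ guarantees the mean-field limit for all initial data if and only if $\int_0^1 dr/\sqrt{r\omega(r)}=\infty$ (Theorem \ref{th:threshold}). This gives the exact threshold in the theorem of \cite{PD}.

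The proof of Theorem \ref{th:main} uses the modulated energy, decomposed over scales as in \cite{HRS1}. This energy alone is too weak for our purpose. For $s<d-2$, it does not even control its own variation along a Lipschitz vector field \cite{HRS2}. We add to it a dual functional $\cD$, which provides a coupling of $\mu^N$ with a bounded density. This coupling controls the error in the growth rates of the weights in $L^2(\mu^N)$. The positivity of $\mu^N$ then shows that such an $L^2$ bound suffices in the energy estimate.

Section \ref{sec:micro} presents the hypotheses and the microscopic model. Section \ref{sec:dist} introduces and compares the functionals. Section \ref{sec:macro} contains the estimates on the transport and source terms, from which convergence is deduced in Section \ref{sec:conv}. Section \ref{sec:threshold} deals with the regularity threshold. The existence of solutions is proven in the Appendix.

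\section{Microscopic Model}\label{sec:micro}

Let $d,q\ge1$. We make the following assumptions on the two kernels.

\begin{hyp}\label{hyp:phi}
There exist $s\in(-2,d)$, a matrix $\B$ with $\B\xi\cdot\xi\ge0$ for all $\xi\in\R^d$, a function $\chi_0\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and a bounded Lipschitz function $\phi_0$ such that
\[
\phi(x)=-\chi_0(x)\frac{\B x}{|x|^{s+2}}+\phi_0(x)\quad\text{for }x\ne0,\qquad\phi(0)=\phi_0(0).
\]
\end{hyp}

The Coulomb case is $s=d-2$. For $s\ge-1$, the cutoff $\chi_0$ can be omitted, since the tail of the Riesz force is bounded and Lipschitz. Bounded Lipschitz interactions correspond to $\B=0$, in which case one may take any $s\in(-2,\min(0,d-2))$.

For $y\in(\R^d)^{q+1}$, let $\osc_rS(y)$ be the oscillation of $S$ on the set $\{z:\max_k|z_k-y_k|<r\}$.

\begin{hyp}\label{hyp:S}
The function $S:(\R^d)^{q+1}\to\R$ is Borel, satisfies $|S|\le\bar S$, and changes sign when two given arguments are exchanged. It is \emph{Lipschitz on average}: there exists $L_S$ such that for all $k\in\{0,\dots,q\}$, $y_k\in\R^d$, $r>0$, and all functions $0\le f\le1$ with $\int f\le1$,
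\begin{equation}\label{eq:osc}
\int_{(\R^d)^q}\osc_rS(y_0,\dots,y_q)\prod_{j\ne k}f(y_j)\,dy_j\le L_S\,r.
\end{equation}
\end{hyp}

\begin{rem}
The bounded functions satisfying \eqref{eq:osc} are stable under sums and products. They include the bounded Lipschitz functions, the cutoffs $\mathbf 1_{\{|y_i-y_j|\le R\}}$ and the components of $\frac{y_i-y_j}{|y_i-y_j|}$. In the last example, the oscillation is at most $Cr/|y_i-y_j|$, and for $d=1$ it vanishes when $|y_i-y_j|\ge2r$. Thus, for bounded Lipschitz $\phi$, the pairwise competition kernel
\[
S(x,y,z)=\beta\,\frac{\phi(z-x)+\phi(z-y)}{2}\cdot\frac{x-y}{|x-y|},\qquad S(x,x,z)=0,
\]
satisfies Hypothesis \ref{hyp:S} in every dimension.
\end{rem}

We decompose the singular force over scales. Let $\gamma_r$ be the centered Gaussian density with covariance $r^2I$, and set
\[
\sigma:=\frac{d-s}{2},\qquad d\lambda(r):=r^{2\sigma-1}dr,\qquad G_r:=\gamma_r*\gamma_r,\qquad g:=\int_0^1G_r\,d\lambda(r).
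\]
By scaling, $\int_0^\infty\nabla G_r(x)\,d\lambda(r)$ is a negative multiple of $x/|x|^{s+2}$. The integral over $r>1$ is smooth and vanishes at $x=0$. Hence, after multiplying $\B$ by a positive constant,
\begin{equation}\label{eq:K}
\phi(-x)=-\B\nabla g(x)+K_0(x),
\end{equation}
where $K_0$ is bounded and Lipschitz, and $\nabla g(0):=0$. The Coulomb case is $\sigma=1$.

Since $S$ may be discontinuous, we use the following notion of solution. Let $S_-$ and $S_+$ be the lower and upper semicontinuous envelopes of $S$.

\begin{definition}\label{def:micro}
A solution to \eqref{eq:micro} is a Lipschitz curve $(x_i,m_i)_{i\le N}$, with pairwise distinct positions and positive weights of sum one at all times, which satisfies the equation for $x_i$ and, for almost every $t$,
\[
\dot m_i=\theta_im_i,\qquad S_-[\mu^N_t](x_i)\le\theta_i\le S_+[\mu^N_t](x_i).
\]
\end{definition}

Classical solutions satisfy this definition, and the two notions agree if $S$ is continuous. Our estimates hold for all solutions, so uniqueness is not needed.

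\begin{prop}\label{prop:micro}
For all $T>0$, all pairwise distinct initial positions and all positive initial weights of sum one, \eqref{eq:micro} has a solution on $[0,T]$.
\end{prop}

The proof is in Appendix \ref{app:micro}.

\section{Notations and distances}\label{sec:dist}

In this section, $\mu$ is a probability density with $\mu\le A$, supported in $B(0,R)$, and $\mu^N=\sum m_i\delta_{x_i}$ is a probability measure with distinct $x_i$ and positive $m_i$. We set
\[
\nu:=\mu^N-\mu,\qquad|\nu|=\mu^N+\mu,\qquad\nu^r:=\gamma_r*\nu.
\]
We fix $\eps\in(0,\frac12]$ and a cutoff $\chi\in C_c^\infty(B(0,R+1);[0,1])$ equal to $1$ on $B(0,R)$.

The notation $X\lesssim Y$ means $X\le CY$. The constant may depend on $d,q,\phi,S,A,R$, and later on $T$ and the regularity bounds of $\mu$. It never depends on $N$, on the configuration, or on $\eps$. We write $\|\cdot\|_p$ for Lebesgue norms and $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$.

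\subsection{Modulated energy and dual functional}

The Bounded Lipschitz distance is $\rho(\mu^N,\mu):=\sup\{\int f\,d\nu:\|f\|_\infty\le1,\ \|\nabla f\|_\infty\le1\}$.

Let $U^r:=G_r*\nu$, with the convention that \emph{for $r<\eps$ the self-interaction $m_iG_r(0)$ is removed from the value $U^r(x_i)$}. In all cases, $\nabla U^r:=\nabla G_r*\nu$. The potential of $\nu$, its far part and the modulated energy are
\[
U:=\int_0^1U^r\,d\lambda(r),\qquad U^{>}:=\int_\eps^1U^r\,d\lambda(r),\qquad\cF:=\int U\,d\nu.
\]
Integrals that are linear in $U$ or $\nabla U$ are always computed first in space and then in $r$. Let $\kappa:=\min(2,d-s)$, and define
\[
P:=\int_0^\eps\sum_{i\ne j}m_im_jG_r(x_i-x_j)\,d\lambda(r),\qquad
\cH:=\int_\eps^1\|\nu^r\|_2^2\,d\lambda(r)+P+\eps^\kappa,
\]
\[
\cD:=\sup\Big\{\int f\,d\nu-\|f\|_{H^1}^2\ :\ f\in H^1(\R^d),\ \|\nabla^2f\|_\infty\le1\Big\},\qquad\cE:=\cH+\cD.
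\]
The quantity $\cH$ is a positive version of $\cF$, and $\cE$ is the functional that we will propagate.

By Taylor's formula,
\begin{equation}\label{eq:taylor}
|f(z)|+|\nabla f(z)|\lesssim\|\nabla^2f\|_\infty+\int_{B(z,1)}|f|.
\end{equation}
Hence the supremum defining $\cD$ can be restricted to functions with $\|f\|_{H^1}+\|f\|_{W^{2,\infty}}\lesssim1$. In particular, $0<\cD\lesssim\rho(\mu^N,\mu)\le2$. Applying the definition to $f/\Lambda$ gives
\begin{equation}\label{eq:dual}
\int f\,d\nu\le\Lambda\cD+\Lambda^{-1}\|f\|_{H^1}^2\qquad\text{whenever }\|\nabla^2f\|_\infty\le\Lambda.
\end{equation}
We will often use that $\|\nu^r\|_2$ is non-increasing in $r$, and that $|\nu|=\nu+2\mu$ implies
\begin{equation}\label{eq:abs}
\|\gamma_r*|\nu|\|_2\lesssim1+\|\nu^r\|_2.
\end{equation}

\begin{prop}\label{prop:H}
The following properties hold:
\begin{enumerate}[(i)]
\item $|\cF-\cH|\lesssim\eps^\kappa$;
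\item $\int_0^\eps\iint_{x\ne y}G_{2r}(x-y)\,d|\nu|(x)\,d|\nu|(y)\,d\lambda(r)\lesssim\cH$;
\item $\|\nu^{2\eps}\|_{H^{-\sigma}}^2\lesssim\cH$, and if $\sigma\ge1$, then $\|\nabla U^>\|_2^2\lesssim\cH$;
\item $\cE\lesssim\eps^\kappa+P+\eps^{\kappa-2}\|\nu^\eps\|_{H^{-1}}^2$, and if $\sigma\le1$, then $\cD\lesssim\cH$.
\end{enumerate}
\end{prop}

\begin{proof}
For $r\ge\eps$, we have $\int U^rd\nu=\|\nu^r\|_2^2$. For $r<\eps$, the terms of $\int U^rd\nu$ that contain $\mu$ are bounded, because $G_r*\mu\le A$. Since $\lambda((0,\eps))\lesssim\eps^\kappa$, this proves (i). For (ii), replace $2r$ by $r$. The scales $r<\eps$ contribute at most $C(P+\eps^\kappa)$, and the scales $\eps\le r\le2\eps$ are controlled by \eqref{eq:abs}.

The map $\nu\mapsto U^>$ is the Fourier multiplier $k(\xi):=\int_\eps^1e^{-r^2|\xi|^2}d\lambda(r)$, and the first term of $\cH$ is a constant multiple of $\int k|\hat\nu|^2$. We have
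\[
e^{-4\eps^2|\xi|^2}\langle\xi\rangle^{-2\sigma}\lesssim k(\xi)\lesssim\min\big\{\langle\xi\rangle^{-2\sigma},\ \eps^{\kappa-2}e^{-\eps^2|\xi|^2}\langle\xi\rangle^{-2}\big\}.
\]
For the lower bound, integrate over $[r_0,2r_0]$ with $r_0=\max(\eps,\frac1{2\langle\xi\rangle})$. For the last bound, use $r^{2\sigma-2}\le\eps^{\kappa-2}$ on $[\eps,1]$. This gives (iii), as $|\xi|^2k^2\lesssim k$ when $\sigma\ge1$. Finally, $\|\nabla^2f\|_\infty\le1$ implies $|f-\gamma_{2\eps}*f|\lesssim\eps^2$. Thus $\cD\lesssim\eps^2+\|\nu^{2\eps}\|_{H^{-1}}^2$, and (iv) follows.
\end{proof}

\subsection{Comparison between the distances}

The quadratic Wasserstein cost is controlled by test functions with bounded Hessian, that is, by the Zolotarev distance (see \cite{BB}). We need a variant of this fact for $\cD$. The test functions will be built with the regularization of Lasry and Lions \cite{LL}.

\begin{lemma}\label{lem:LL}
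For a bounded function $f$ and $\Lambda>0$, let
\[
\cR_\Lambda f(z):=\sup_x\inf_y\big\{f(y)+\Lambda|x-y|^2-2\Lambda|z-x|^2\big\}.
\]
Then $\inf_y\{f(y)+\Lambda|z-y|^2\}\le\cR_\Lambda f(z)\le f(z)$, and $\|\nabla^2\cR_\Lambda f\|_\infty\le4\Lambda$.
\end{lemma}

\begin{proof}
The two inequalities follow by taking $x=z$ and $y=z$ respectively. The function $\cR_\Lambda f+2\Lambda|\cdot|^2$ is a supremum of affine functions, so it is convex. The function $w(x):=\inf_y\{f(y)+\Lambda|x-y|^2\}-\Lambda|x|^2$ is concave, and
\[
\cR_\Lambda f(z)-2\Lambda|z|^2=\sup_x\{w(x)-\Lambda|x-2z|^2\}.
\]
The expression in braces is jointly concave in $(x,z)$, so the supremum is concave in $z$.
\end{proof}

\begin{prop}\label{prop:coupling}
There exist a probability density $\bmu\le A+1$ and a coupling $\pi$ of $\mu^N$ and $\bmu$ such that
\begin{equation}\label{eq:coupling}
\int|x-y|^2d\pi(x,y)+\|\bmu-\mu\|_{H^{-1}}^2\lesssim\cD.
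\end{equation}
Moreover, for all bounded $f$,
\begin{equation}\label{eq:local}
\Big|\int f\,d(\bmu-\mu)\Big|\lesssim\big(\|f\|_\infty+\|\nabla f\|_{L^2(B(0,R+1))}\big)\sqrt{\cD}.
\end{equation}
In particular, $\rho(\mu^N,\mu)^2\lesssim\cD$.
\end{prop}

\begin{proof}
We first construct the coupling, by semi-discrete optimal transport. For $w\in\R^N$, let
\[
\psi(y):=\max_i\big(w_i-|y-x_i|^2\big)_+,\qquad C_i:=\{y:\ w_i-|y-x_i|^2=\psi(y)>0\}.
\]
Since the $x_i$ are distinct, the sets $C_i$ overlap only on null sets. The function $w\mapsto\sum m_iw_i-(A+1)\int\psi$ is therefore differentiable, with partial derivatives $m_i-(A+1)|C_i|$. It tends to $-\infty$ at infinity, because $m_i>0$ and $\int\psi\gtrsim(\max_i w_i)_+^{1+d/2}$. Choose $w$ to be a maximizer. Then $m_i=(A+1)|C_i|$, so that
\[
\pi:=(A+1)\sum_i\delta_{x_i}\otimes\mathbf 1_{C_i}\,dy
\]
couples $\mu^N$ with $\bmu:=(A+1)\mathbf 1_{\{\psi>0\}}$. The set $\{\psi>0\}$ has volume at most one and contains each ball $B(x_i,\sqrt{w_i})$. Hence $\psi\lesssim1$.

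Let $p:=\cR_1\psi$. By Lemma \ref{lem:LL}, we have $0\le p\le\psi$, $p(x_i)\ge w_i$ and $\|\nabla^2p\|_\infty\le4$. Thus $\|p\|_{H^1}^2=\int p(p-\Delta p)\le C_0\int p$ for a constant $C_0\ge4$. Using $\mu\le A$, and then \eqref{eq:dual} with $\Lambda=C_0$, we find
\[
\int|x-y|^2d\pi=\sum_im_iw_i-(A+1)\int\psi\le\int p\,d\nu-\int p\le C_0\cD.
\]

We turn to the $H^{-1}$ norm. Let $f\in C_c^\infty(\R^d)$ with $\|f\|_{H^1}^2=\cD$. We use the pointwise inequality
\[
|f(x)-f(y)|\le|x-y|\,\big(M(x)+M(y)\big),
\]
where $M$ is a dimensional multiple of the Hardy--Littlewood maximal function of $|\nabla f|$ (see \cite{Haj}). In particular, $\|M\|_2^2\lesssim\cD$ and
\[
f(x)-M(x)^2\le f(y)+M(y)^2+|x-y|^2 .
\]
Now let $p:=\cR_1(f+M^2)$. By Lemma \ref{lem:LL}, $|p-f|\le M^2$, so $\|p-f\|_1\lesssim\cD$. By \eqref{eq:taylor}, $\|p\|_{W^{2,\infty}}\lesssim1$. Thus $p\in L^1\cap W^{2,\infty}\subset H^1$, and
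\[
\|p\|_{H^1}^2=\int(p-f)(p-\Delta p)+\langle f,p\rangle_{H^1}\lesssim\cD+\sqrt{\cD}\,\|p\|_{H^1}.
\]
Hence $\|p\|_{H^1}^2\lesssim\cD$. We write
\[
\int f\,d(\bmu-\mu)=\int(f-p)\,d(\bmu-\mu)+\int\big(p(y)-p(x)\big)d\pi+\int p\,d\nu.
\]
Each term is at most $C\cD$. For the first, $\bmu-\mu$ is bounded. For the second, $|p(y)-p(x)|\lesssim|\nabla p(y)|^2+|x-y|^2$. For the third, use \eqref{eq:dual}. This proves \eqref{eq:coupling}.

For \eqref{eq:local}, apply the $H^{-1}$ bound to $\chi f$, and note that $\int(1-\chi)\,d\bmu=\int\chi\,d(\mu-\bmu)\lesssim\sqrt{\cD}$.
\end{proof}

The next lemma is elementary, but it is the reason why rough growth rates can be handled. Where $\mu^N$ is not concentrated, it behaves like a bounded density. Where it is concentrated, it is comparable to $\nu$.

\begin{lemma}\label{lem:pos}
If $|e|\le1$, then for all $r>0$,
\[
\|\gamma_r*(e\mu^N)\|_2^2\lesssim\int e^2d\mu^N+\|\nu^r\|_2^2.
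\]
\end{lemma}

\begin{proof}
At points where $\nu^r\le1$, we have $\gamma_r*\mu^N\le A+1$, and the Cauchy--Schwarz inequality gives $|\gamma_r*(e\mu^N)|^2\le(A+1)\,\gamma_r*(e^2\mu^N)$. At the other points, $|\gamma_r*(e\mu^N)|\le A+\nu^r\le(A+1)\nu^r$.
\end{proof}

For $r\in[\eps,1]$, let $\beta(r):=\|(1-r^2\Delta)^{-1/2}\nu^{2\eps}\|_2+\eps/r$. If $\sigma<1$, then $\int_0^1(1+r^2|\xi|^2)^{-1}d\lambda(r)\lesssim\langle\xi\rangle^{-2\sigma}$. Proposition \ref{prop:H}(iii) therefore gives
\begin{equation}\label{eq:beta}
\int_\eps^1\beta(r)^2d\lambda(r)\lesssim\cH\qquad\text{if }\sigma<1.
\end{equation}

\begin{lemma}\label{lem:T}
Let $r\in[\eps,1]$ and $\mathcal T\nu(z):=\int k(z,x)\,d\nu(x)$, where $|k|+r|\nabla_xk|\lesssim\gamma_{2r}(x-z)$. Then
\[
\|\mathcal T\nu\|_2^2\lesssim\|\nu^r\|_2^2+\min\big\{r^{-2}\cD,\ \beta(r)^2\big\}.
\]
\end{lemma}

\begin{proof}
For $f\in L^2$, write $f=w-r^2\Delta w$. An integration by parts and Young's inequality give
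\begin{equation}\label{eq:T1}
\|\mathcal Tf\|_2\lesssim\|w\|_2+r\|\nabla w\|_2\lesssim\|(1-r^2\Delta)^{-1/2}f\|_2\le r^{-1}\|f\|_{H^{-1}}.
\end{equation}
We also have
\begin{equation}\label{eq:T2}
|k(z,x)-k(z,y)|\lesssim\min(1,|x-y|/r)\,\big(\gamma_{3r}(x-z)+\gamma_{3r}(y-z)\big).
\end{equation}
Let $e(x)$ and $\bar e(y)$ be the conditional means under $\pi$ of $\min(1,|x-y|/r)$, given $x$ and given $y$. By \eqref{eq:T2},
\[
|\mathcal T(\mu^N-\bmu)|\lesssim\gamma_{3r}*(e\mu^N)+\gamma_{3r}*(\bar e\bmu),
\]
and by \eqref{eq:coupling}, $\int e^2d\mu^N+\int\bar e^2d\bmu\lesssim r^{-2}\cD$. The first bound follows from Lemma \ref{lem:pos}, the boundedness of $\bmu$, and \eqref{eq:T1} applied to $\bmu-\mu$.

For the second bound, apply \eqref{eq:T1} to $\nu^{2\eps}$. Averaging \eqref{eq:T2} over $y-x$ with law $\gamma_{2\eps}$ gives $\|\mathcal T(\nu-\nu^{2\eps})\|_2\lesssim\frac\eps r\|\gamma_{3r}*|\nu|\|_2$, and we conclude with \eqref{eq:abs}.
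\end{proof}

\section{Macroscopic Model}\label{sec:macro}

\begin{definition}\label{def:macro}
A weak solution to \eqref{eq:macro} is a weakly continuous curve $\mu:[0,T]\to\PR$ such that for all $f\in C_c^\infty(\R^d)$,
\[
\frac{d}{dt}\int f\,d\mu_t=\int\big(V[\mu_t]\cdot\nabla f+S[\mu_t]f\big)\,d\mu_t.
\]
It is \emph{regular} if the measures $\mu_t$ have uniformly bounded densities and supports and if, in the case $s>d-2$, they are bounded in the H\"older space $C^\alpha(\R^d)$ for some $\alpha\in(s+2-d,2)$.
\end{definition}

The singular part of $V[\mu]$ is defined through $\nabla g*\mu:=\int_0^1\nabla G_r*\mu\,d\lambda(r)$. For $k=1,2$, we have $|\nabla^kG_r*\mu|\lesssim r^{-k}$, and this improves to $r^{\min(\alpha,k)-k}$ if $\mu\in C^\alpha$. Hence the velocity of a regular solution is bounded. It is Lipschitz if $s\ne d-2$ and log-Lipschitz if $s=d-2$, uniformly in time. By \eqref{eq:osc} with $k=0$, the function $S[\mu_t]$ is bounded and Lipschitz.

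\begin{theorem}\label{th:existence}
There is at most one regular solution with a given initial datum. Assume moreover that $\B=cI+J$, with $c\ge0$ and $J$ antisymmetric.
\begin{enumerate}[(i)]
\item If $s\le d-2$, every bounded, compactly supported probability density $\mu_0$ generates a regular solution on $[0,T]$ for all $T>0$.
\item If $s>d-2$ and $S$ is invariant under simultaneous translation of its arguments, every probability density $\mu_0\in C_c^\infty(\R^d)$ generates a regular solution on $[0,T]$ for some $T>0$.
\end{enumerate}
\end{theorem}

Existence is proven in Appendix \ref{app:macro}, and uniqueness at the end of Section \ref{sec:conv}. In the rest of this section, time is frozen. The density $\mu$ satisfies the bounds of Definition \ref{def:macro}, and the numbers $\theta_i$ satisfy those of Definition \ref{def:micro}.

\subsection{Properties of the transport term}

\begin{prop}\label{prop:comm}
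For every bounded Lipschitz vector field $v$ and every bounded Lipschitz function $a$,
\[
\Big|\int v\cdot\nabla U\,d\nu\Big|\lesssim\|v\|_{W^{1,\infty}}\,\cE,\qquad\Big|\int aU\,d\nu\Big|\lesssim\|a\|_{W^{1,\infty}}\,\cE.
\]
\end{prop}

\begin{proof}
We may assume that both norms equal one. By symmetry,
\[
\int v\cdot\nabla U^rd\nu=\frac12\iint_{x\ne y}\big(v(x)-v(y)\big)\cdot\nabla G_r(x-y)\,d\nu(x)\,d\nu(y).
\]
Since $G_r(x)+|x||\nabla G_r(x)|\lesssim G_{2r}(x)$, Proposition \ref{prop:H}(ii) controls the scales $r<\eps$ in both integrals. For $r\ge\eps$, the identity $G_r=\gamma_r*\gamma_r$ gives
\[
\int aU^rd\nu=\int a\,(\nu^r)^2+r\int\nu^r\,\mathcal T_1\nu,\qquad
\int v\cdot\nabla U^rd\nu=\frac12\int(\nabla\cdot v)(\nu^r)^2+\int\nu^r\,\mathcal T_2\nu.
\]
Here $\mathcal T_1$ and $\mathcal T_2$ are commutators of DiPerna--Lions type \cite{DL}, with kernels
\[
r^{-1}\big(a(x)-a(z)\big)\gamma_r(x-z)\qquad\text{and}\qquad\big(v(x)-v(z)\big)\cdot\nabla\gamma_r(x-z).
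\]
Lemma \ref{lem:T} applies to both. It gives $|\int aU^rd\nu|\lesssim\|\nu^r\|_2^2+\cD$, which proves the second estimate. It also proves the first estimate if $\sigma>1$, since $\int_0^1r^{-2}d\lambda<\infty$, and if $\sigma<1$, by \eqref{eq:beta}.

For $\sigma=1$, we use the stress-energy identity, as in \cite{Ser}. Let
\[
w:=\frac12\int_0^{1-\eps^2}e^{\tau\Delta}\nu^\eps\,d\tau,\qquad w_0:=e^{(1-\eps^2)\Delta}\nu^\eps.
\]
Then $U^>=\gamma_\eps*w$ and $\nu^\eps=w_0-2\Delta w$. The Fourier multiplier mapping $\nu^\eps$ to $w$ is comparable to $\langle\xi\rangle^{-2}$, so that $\|w\|_{H^1}^2+\|w_0\|_2^2\lesssim\int w\nu^\eps\le\cH$. We write
\[
\int v\cdot\nabla U^>d\nu=\int(v\cdot\nabla w)(w_0-2\Delta w)+\int\nabla w\cdot\big(\gamma_\eps*(v\nu)-v\nu^\eps\big).
\]
The first term is $O(\cH)$, because $2\Delta w\,\nabla w=\nabla\cdot(2\nabla w\otimes\nabla w-|\nabla w|^2I)$. In the second, $|\gamma_\eps*(v\nu)-v\nu^\eps|\lesssim\eps\,\gamma_{2\eps}*|\nu|$. By \eqref{eq:abs}, the squared $L^2$ norm of this function is at most
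\[
C\eps^2\big(1+\|\nu^{2\eps}\|_2^2\big)\lesssim\eps^2+\int_\eps^{2\eps}\|\nu^r\|_2^2\,d\lambda(r)\le\cH.\qedhere
\]
\end{proof}

The Lipschitz part of the interaction produces one more term.

\begin{prop}\label{prop:b}
The field $b:=K_0*\nu$ satisfies $\|b\|_\infty\lesssim\sqrt{\cD}$, $\|\nabla b\|_\infty\lesssim1$ and $|\int b\cdot\nabla U\,d\mu|\lesssim\cE$.
\end{prop}

\begin{proof}
The first bound follows from Proposition \ref{prop:coupling}, and the second is immediate. If $\sigma\ge1$, the third follows from $\|\nabla U^>\|_2\lesssim\sqrt{\cH}$ and $\int_0^\eps\|\nabla U^r\|_1\,d\lambda\lesssim\eps\le\sqrt{\cH}$.

Let $\sigma<1$, and set $\alpha':=\min(\alpha,1)$, so that $\alpha'>1-\sigma$. Since $\nabla G_r$ has zero mean,
\[
\Big|\int b\cdot\nabla U^rd\mu\Big|\le2\|\nabla\cdot(G_r*(b\mu))\|_\infty\lesssim1+\sqrt{\cD}\,r^{\alpha'-1}.
\]
Thus the scales $r<\eps$ contribute at most $C(\eps^{2\sigma}+\sqrt{\cD}\,\eps^\sigma)\lesssim\cE$.

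Now let $r\ge\eps$, and let $f$ satisfy $|f|+r|\nabla f|\lesssim1$. Each $\psi\in\{\chi f,\chi\}$ satisfies $\|(1-r^2\Delta)^{1/2}\psi\|_2\lesssim1$ and $|\psi-\gamma_{2\eps}*\psi|\lesssim\eps/r$, whence $|\int\psi\,d\nu|\lesssim\beta(r)$. Since $\int(1-\chi)\,d\mu^N=-\int\chi\,d\nu$, it follows that $|\int f\,d\nu|\lesssim\beta(r)$. Taking
\[
f(y)=\frac{K_0(x-z-y)-K_0(x-y)}{r+|z|}
\]
gives $|b(x-z)-b(x)|\lesssim(r+|z|)\beta(r)$. Consequently,
\[
\|(b\mu)(\cdot-z)-b\mu\|_2\lesssim(r+|z|)\beta(r)+\sqrt{\cD}\,|z|^{\alpha'}.
\]
Integrating against $|\nabla\gamma_r(z)|$, we obtain
\[
\Big|\int b\cdot\nabla U^rd\mu\Big|\le\|\nu^r\|_2\,\|\nabla\cdot(\gamma_r*(b\mu))\|_2\lesssim\|\nu^r\|_2^2+\beta(r)^2+\cD\,r^{2\alpha'-2}.
\]
We conclude with \eqref{eq:beta} and $\alpha'>1-\sigma$.
\end{proof}

\subsection{Properties of the source term}

Let $e(x_i):=\theta_i-S[\mu](x_i)$ be the error in the growth rate of the $i$-th weight.

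\begin{prop}\label{prop:source}
We have $\int e^2d\mu^N\lesssim\cD$ and $|\int eU\,d\mu^N|\lesssim\cE$.
\end{prop}

\begin{proof}
Write $\theta(x_i):=\theta_i$. For $(x_0,y_0)$ with law $\pi$,
\[
e(x_0)=\big(\theta(x_0)-S[\bmu](y_0)\big)+\big(S[\bmu]-S[\mu]\big)(y_0)+\big(S[\mu](y_0)-S[\mu](x_0)\big).
\]
We show that each term is $O(\sqrt{\cD})$ in $L^2(\pi)$. For the third, this holds because $S[\mu]$ is Lipschitz.

For the first term, let $(x_k,y_k)$ and $(x'_k,y'_k)$, $1\le k\le q$, be further independent pairs with law $\pi$. The distances $\delta_k:=|x_k-y_k|$ and $\delta'_k:=|x_k'-y_k'|$ are almost surely positive, and
\[
|S_\pm(x_0,\dots,x_q)-S(y_0,\dots,y_q)|\le\osc_{2\max_k\delta_k}S(y_0,\dots,y_q).
\]
We expand the square, and replace both radii by twice the largest of the $2q+1$ distances. By symmetry between primed and unprimed variables,
\[
\int\big|\theta(x_0)-S[\bmu](y_0)\big|^2d\pi\le2\sum_{k=0}^q\mathbb E\Big[\osc_{2\delta_k}S(y_0,y_1,\dots,y_q)\ \osc_{2\delta_k}S(y_0,y'_1,\dots,y'_q)\Big].
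\]
In the $k$-th term, integrate first in $y_1',\dots,y_q'$, and then in the $y_j$ with $j\ne k$. These variables have the bounded density $\bmu$, so by \eqref{eq:osc} each of the two steps yields a factor $C\delta_k$. The sum is thus at most $C\int|x-y|^2d\pi\lesssim\cD$.

For the second term, let $\zeta:=S[\bmu]-S[\mu]$ and $Z:=\|\zeta\|_{L^2(\bmu)}$. Replacing $\bmu$ by $\mu$ one variable at a time gives $Z^2=\sum_{k=1}^q\int f_k\,d(\bmu-\mu)$, where
\[
f_k(y_k):=\int S(y)\,\zeta(y_0)\,dQ_k,\qquad dQ_k:=\prod_{j<k}d\bmu(y_j)\prod_{j>k}d\mu(y_j).
\]
We have $\|f_k\|_\infty\le\bar SZ$. The Cauchy--Schwarz inequality and \eqref{eq:osc}, with $y_k$ fixed, give
\[
|f_k(y_k+z)-f_k(y_k)|^2\lesssim|z|\int\osc_{2|z|}S(y)\,\zeta(y_0)^2\,dQ_k.
\]
We integrate over $y_k\in B(0,R+1)$ and use \eqref{eq:osc} again, now with $y_0$ fixed. The result is at most $C|z|^2Z^2$, so $\|\nabla f_k\|_{L^2(B(0,R+1))}\lesssim Z$. By \eqref{eq:local}, $Z^2\lesssim Z\sqrt{\cD}$. This proves the first claim.

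For the second claim, recall that $|e|\le2\bar S$. The scales $r<\eps$ are controlled by Proposition \ref{prop:H}(ii). For $r\ge\eps$, Lemma \ref{lem:pos} gives
\[
\Big|\int eU^rd\mu^N\Big|=\Big|\int\nu^r\,\gamma_r*(e\mu^N)\Big|\lesssim\|\nu^r\|_2^2+\cD,
\]
and we integrate against $\lambda$, which is finite on $(0,1)$.
\end{proof}

\section{Convergence to the macroscopic model}\label{sec:conv}

\subsection{Evolution of the functionals}

Let $\mu$ be a regular solution, and let $\mu^N$ be the empirical measure of a solution to \eqref{eq:micro}. Set $\nu_t:=\mu^N_t-\mu_t$, $u:=V[\mu_t]$ and $a:=S[\mu_t]$, and let $b$ and $e$ be as above. By \eqref{eq:K}, $\dot x_i=(u+b-\B\nabla U)(x_i)$. Hence, for $f\in C^1(\R^d)$,
\begin{equation}\label{eq:nu}
\frac d{dt}\int f\,d\nu_t=\int(u\cdot\nabla f+af)\,d\nu_t+\int\big((b-\B\nabla U)\cdot\nabla f+ef\big)\,d\mu^N_t.
\end{equation}

\begin{prop}\label{prop:F}
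If $u$ is Lipschitz uniformly in time, then $\cF$ is absolutely continuous and
\[
\frac{d\cF}{dt}\le C(1+\|\nabla u\|_\infty)\,\cE,
\]
where $C$ does not depend on $\|\nabla u\|_\infty$.
\end{prop}

\begin{proof}
The derivative of $\frac12\iint G_r(x-y)\,d\nu_t\,d\nu_t$ is the right-hand side of \eqref{eq:nu} with $f=G_r*\nu_t$. For $r<\eps$, we subtract the derivative of $\frac12G_r(0)\sum m_i^2$, which is $G_r(0)\sum(a+e)(x_i)\,m_i^2$. This removes exactly the self-interactions from the terms $af$ and $ef$. Integrating in $r$, we find
\[
\frac12\frac{d\cF}{dt}=\int\big((u+b)\cdot\nabla U+aU\big)d\nu_t+\int b\cdot\nabla U\,d\mu_t+\int eU\,d\mu^N_t-\int\B\nabla U\cdot\nabla U\,d\mu^N_t.
\]
The integrals in $(t,r)$ converge absolutely, by the bounds for $r<\eps$ in Section \ref{sec:macro}, the regularity of $\mu$ and the separation of the agents. The last term has a favorable sign by Hypothesis \ref{hyp:phi}. The others are bounded by Propositions \ref{prop:comm}, \ref{prop:b} and \ref{prop:source}.
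\end{proof}

For $s\ge d-2$, this estimate closes because $\cD\lesssim\cH$. For $s<d-2$, we must also propagate $\cD$. A test function transported by a Lipschitz flow loses its second derivatives, and we restore them with Lemma \ref{lem:LL}.

\begin{prop}\label{prop:D}
If $s<d-2$, then $\cD(t)\lesssim\cD(0)+\int_0^t\cE(\tau)\,d\tau$ for all $t\in[0,T]$.
\end{prop}

\begin{proof}
Fix $t$ and a function $f$ with $\|\nabla^2f\|_\infty\le1$ and $\|f\|_{W^{1,\infty}}\lesssim1$, and let $n:=\|f\|_{H^1}$. Let $X_\tau$ be the flow of $u$, normalized by $X_t=\mathrm{id}$. These maps are uniformly bi-Lipschitz. Define
\[
f_\tau:=f\circ X_\tau^{-1},\qquad\Gamma_\tau:=(|f|+|\nabla f|)\circ X_\tau^{-1},\qquad p_\tau:=\cR_\Lambda f_\tau,
\]
where $\Lambda$ is large. In this proof, the implicit constants do not depend on $\Lambda$.

The function $\Gamma_\tau$ is bounded and Lipschitz, and $\|\Gamma_\tau\|_2\lesssim n$. Using the coupling \eqref{eq:coupling}, we get
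\begin{equation}\label{eq:Gamma}
\int\Gamma_\tau^2\,d|\nu_\tau|\lesssim n^2+\cD(\tau).
\end{equation}

We first establish pointwise bounds on $p_\tau$. We have
\begin{equation}\label{eq:ftau}
|f_\tau(y)-f_\tau(z)|\lesssim\Gamma_\tau(z)|y-z|+|y-z|^2.
\end{equation}
For large $\Lambda$, Lemma \ref{lem:LL} therefore gives
\begin{equation}\label{eq:fp}
0\le f_\tau-p_\tau\lesssim\Lambda^{-1}\Gamma_\tau^2.
\end{equation}
Let $x$ be a maximizer in the definition of $p_\tau(z)$. Taking $y=z$ shows that $\Lambda|z-x|^2\le f_\tau(z)-p_\tau(z)$, so $|z-x|\lesssim\Gamma_\tau(z)/\Lambda$. Since $\nabla p_\tau(z)=4\Lambda(x-z)$, we obtain
\begin{equation}\label{eq:p}
|p_\tau|+|\nabla p_\tau|\lesssim\Gamma_\tau,\qquad\|\nabla^2p_\tau\|_\infty\le4\Lambda.
\end{equation}
For any $x$ with $|z-x|\lesssim\Gamma_\tau(z)/\Lambda$, a minimizer $y$ satisfies $\Lambda|x-y|^2\le f_\tau(x)-f_\tau(y)$. By \eqref{eq:ftau}, $|x-y|\lesssim\Gamma_\tau(x)/\Lambda\lesssim\Gamma_\tau(z)/\Lambda$. Consequently, in the formula
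\[
p_\tau(X_\tau z)=\sup_x\inf_y\big\{f(y)+\Lambda|X_\tau x-X_\tau y|^2-2\Lambda|X_\tau z-X_\tau x|^2\big\},
\]
the variables $x$ and $y$ can be restricted to balls centered at $z$, independent of $\tau$, with radii of order $\Gamma_t(z)/\Lambda$. On these balls, the expression in braces is Lipschitz in $\tau$ with constant $C\Gamma_t(z)^2/\Lambda$. Hence the same is true of $\tau\mapsto p_\tau(X_\tau z)$.

We can now differentiate $\int p_\tau\,d\nu_\tau$. The measure $\mu_\tau$ is transported by $X_\tau$ and grows at the rate $a$. For an agent, the backward flow from time $\tau+h$ to time $\tau$ sends $x_i(\tau+h)$ to $x_i(\tau)+h(\dot x_i-u(x_i))+o(h)$. Thus $\tau\mapsto\int p_\tau\,d\nu_\tau$ is Lipschitz and, almost everywhere,
\[
\frac d{d\tau}\int p_\tau\,d\nu_\tau\le\frac C\Lambda\int\Gamma_\tau^2\,d|\nu_\tau|+\int ap_\tau\,d\nu_\tau+\int(ep_\tau+b\cdot\nabla p_\tau)\,d\mu^N_\tau-\int v\cdot\nabla U\,d\mu^N_\tau,
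\]
where $v:=\B^T\nabla p_\tau$.

The first term is bounded by \eqref{eq:Gamma}. For the second, \eqref{eq:p} gives $\|ap_\tau\|_{H^1}\lesssim n$ and
\[
|ap_\tau(x)-ap_\tau(y)|\lesssim\Gamma_\tau(y)|x-y|+\Lambda|x-y|^2.
\]
By \eqref{eq:coupling}, this term is at most $C(n\sqrt{\cD}+\Lambda\cD)$. The third is at most $C\sqrt{\cD}(n+\sqrt{\cD})$, by \eqref{eq:Gamma} and Propositions \ref{prop:b} and \ref{prop:source}.

In the last term, write $\mu_\tau^N=\nu_\tau+\mu_\tau$. The integral against $\nu_\tau$ is $O(\Lambda\cE)$ by Proposition \ref{prop:comm}. Proposition \ref{prop:H}(iii) gives $|\int v\cdot\nabla U^>d\mu_\tau|\lesssim n\sqrt{\cE}$. For $r<\eps$,
\[
\Big|\int v\cdot\nabla U^rd\mu_\tau\Big|\lesssim\frac1r\int G_{2r}*\Gamma_\tau\,d|\nu_\tau|\lesssim\frac1r\big(n+\sqrt{\cD}+\eps\big),
\]
and $\int_0^\eps r^{-1}d\lambda\lesssim\eps\le\sqrt{\cE}$. Altogether,
\[
\frac d{d\tau}\int p_\tau\,d\nu_\tau\lesssim\Lambda^{-1}n^2+\Lambda\cE(\tau).
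\]

We integrate in time, using \eqref{eq:dual} at $\tau=0$, and \eqref{eq:fp} and \eqref{eq:Gamma} at $\tau=t$. This yields
\[
\int f\,d\nu_t\le\frac C\Lambda\big(n^2+\cD(t)\big)+C\Lambda\Big(\cD(0)+\int_0^t\cE(\tau)\,d\tau\Big).
\]
It remains to fix $\Lambda\ge2C$, subtract $n^2$, and take the supremum over $f$.
\end{proof}

\subsection{Convergence}

We now give the quantitative version of Theorem \ref{th:main}. The \emph{grid data} of mesh $\eps$ are obtained by tiling $\R^d$ with cubes of side $\eps$ and placing an agent of weight $\mu_0(Q)$ at the center of each cube $Q$ with $\mu_0(Q)>0$.

\begin{maintheorem}[full form]
Assume Hypotheses \ref{hyp:phi} and \ref{hyp:S}, and let $\mu$ be a regular solution on $[0,T]$.
\begin{enumerate}[(i)]
\item There exist $C>0$ and $\vartheta\in(0,1]$ such that for every $N$, every solution to \eqref{eq:micro}, every $\eps\in(0,\frac12]$ and every $t\in[0,T]$,
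\[
C^{-1}\rho(\mu^N_t,\mu_t)^2\le\cE(t)\le C\big(\cE(0)+\cE(0)^\vartheta\big).
\]
One can take $\vartheta=1$ if $V[\mu_t]$ is Lipschitz uniformly in $t$, which is always the case when $s\ne d-2$.
\item If $\rho(\mu^N_0,\mu_0)\to0$, and if either $s<0$ or \eqref{eq:nonconc} holds, then $\sup_{t\le T}\rho(\mu^N_t,\mu_t)\to0$.
\item Grid data of mesh $\eps$ satisfy $\cE(0)\lesssim\eps^\kappa\lesssim N^{-\kappa/d}$, where $\kappa=\min(2,d-s)$. If $d\ge3$, the same bound holds in expectation for independent positions with law $\mu_0$, weights $1/N$, and $\eps=\frac12N^{-1/d}$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
(i) The first inequality is contained in Proposition \ref{prop:coupling}. If $u$ is Lipschitz, Propositions \ref{prop:F} and \ref{prop:H}(i) give $\cH(t)\lesssim\cH(0)+\int_0^t\cE$. We bound $\cD(t)$ by Proposition \ref{prop:D} if $s<d-2$, and by $C\cH(t)$ otherwise. Gronwall's lemma yields $\cE(t)\lesssim\cE(0)$.

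There remains the case where $s=d-2$ and $u$ is only log-Lipschitz. We mollify, as is done for constant weights in \cite{Ros} (see also \cite{JQWZ}). Let $\delta\in(0,\frac12]$, and let $\tilde\mu_t$ be the convolution of $\mu_t$ with a standard mollifier supported in $B(0,\delta)$. Tildes will denote the quantities associated with $\tilde\mu$. Then $\|\nabla\tilde u\|_\infty\lesssim|\log\delta|$, and \eqref{eq:osc} gives $\|\tilde a-a\|_\infty\lesssim\delta$. Using the moduli of continuity of $u$ and $a$, we get
\[
\partial_t\tilde\mu+\nabla\cdot(\tilde u\tilde\mu)-\tilde a\tilde\mu=\nabla\cdot R_1+R_0,\qquad\|R_0\|_\infty+\|R_1\|_\infty\lesssim\delta|\log\delta|.
\]
Since $\|\tilde U\|_{W^{1,1}}\le2\|g\|_{W^{1,1}}<\infty$, the computation of Proposition \ref{prop:F} gives $\frac d{dt}\tilde\cF\lesssim|\log\delta|(\tilde\cE+\delta)$. Moreover, $|\tilde\cF-\cF|\lesssim\|g*(\tilde\mu-\mu)\|_\infty\lesssim\delta$. By Proposition \ref{prop:H}(i) and (iv), $\cE+\delta$ and $\tilde\cE+\delta$ are comparable. Gronwall's lemma gives
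\[
\cE(t)\le C\delta^{-C(t-t_0)}\big(\cE(t_0)+\delta\big),\qquad0\le t_0\le t\le T.
\]
With $\delta=\min(\cE(t_0),\frac12)$, we obtain $\cE(t)\lesssim\cE(t_0)+\cE(t_0)^{1/2}$ for $t-t_0\le\frac1{2C}$. Finitely many iterations prove (i).

(ii) For fixed $\eps$, both $\cD(0)$ and the first term of $\cH(0)$ tend to zero as $N\to\infty$. If $s<0$, then $P\lesssim\eps^{-s}$. If $s\ge0$, then for all $\eta<\frac12$,
\[
P\lesssim\sum_{0<|x_i-x_j|<\eta}m_im_j\,g_s(x_i-x_j)+\sup_{|x|\ge\eta}\int_0^\eps G_r(x)\,d\lambda(r),
\]
and the last term tends to zero with $\eps$. In both cases, $\lim_{\eps\to0}\limsup_{N}\cE(0)=0$. We conclude by (i), whose constants do not depend on $\eps$.

(iii) By Proposition \ref{prop:H}(iv), it suffices to show that $P\lesssim\eps^{d-s}$ and $\|\nu^\eps\|_{H^{-1}}^2\lesssim\eps^2$ at time zero. For grid data, $N\lesssim\eps^{-d}$ and $m_i\le A\eps^d$. Hence $\sum_{j\ne i}m_jG_r(x_i-x_j)\lesssim1$ for $r\le\eps$, which bounds $P$. Denoting the cubes by $Q_i$, we also have
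\[
\Big|\int f\nu^\eps\Big|\lesssim\sum_i\eps^{d+1}\sup_{Q_i}|\gamma_\eps*\nabla f|\lesssim\eps\int_{\bigcup Q_i}\gamma_{2\eps}*|\nabla f|\lesssim\eps\|\nabla f\|_2.
\]
For independent positions, $\mathbb EP\le A\lambda((0,\eps))$ and $\mathbb E|\hat\nu(\xi)|^2\le1/N$. If $d\ge3$, it follows that $\mathbb E\|\nu^\eps\|_{H^{-1}}^2\lesssim N^{-1}\eps^{2-d}\lesssim\eps^2$.
\end{proof}

By (i), (iii) and Proposition \ref{prop:micro}, two regular solutions with the same initial datum are limits of the same empirical measures. This proves the uniqueness in Theorem \ref{th:existence}.

\begin{rem}
For $s\le d-2$ and $\vartheta=1$, grid data give $\rho(\mu_t^N,\mu_t)\lesssim N^{-1/d}$. No measure with $N$ atoms does better. Indeed, for small $c$, the balls $B(x_i,cN^{-1/d})$ carry at most half of the mass of $\mu_t$, and one can test against $\min(1,\dist(\cdot,\{x_i\}_i))$. For $s>d-2$, we obtain $\cE(t)\lesssim N^{s/d-1}$. For $s\ge0$, this is the optimal order for the modulated energy already with constant weights \cite{RS,HRS1}.
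\end{rem}

\begin{rem}
For $s>0$, the decomposition of $g_s$ over all scales $r>0$ gives, for some $c>0$,
\[
\cH\le c\iint_{x\ne y}g_s(x-y)\,d\nu\,d\nu+C\eps^{-s}\sum_im_i^2+C\eps^\kappa.
\]
Under the assumptions of \cite{BCJ2}, $s=d-2$, $m_i\le C/N$, and the double integral tends to zero initially. Then $\cE(0)\to0$ for $\eps=\frac12N^{-1/d}$, so (i) contains the mean-field limit proven there.
\end{rem}

\section{The regularity threshold for the influence kernel}\label{sec:threshold}

In this section, $\phi$ is bounded and Lipschitz, and the initial measure is arbitrary. The kernel $S$ is bounded and skew-symmetric, and \eqref{eq:osc} is replaced by
\begin{equation}\label{eq:modulus}
|S(y)-S(z)|\le C\sum_{k=0}^q\omega(|y_k-z_k|),
\end{equation}
where $\omega$ is continuous, concave, non-decreasing, and vanishes only at $0$. An error in $S$ is integrated twice in time before it affects the positions. This leads to a second-order Osgood condition, of the kind used for Vlasov equations in \cite{HM,CISS}.

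\begin{theorem}\label{th:threshold}
\begin{enumerate}[(i)]
\item If $\int_0^1dr/\sqrt{r\omega(r)}=\infty$, then every $\mu_0\in\PR$ generates a unique weak solution. Moreover, $\rho(\mu^N_0,\mu_0)\to0$ implies $\sup_{t\le T}\rho(\mu^N_t,\mu_t)\to0$ for all $T>0$.
\item If the integral is finite, the mean-field limit fails for $d=1$, $q=2$, some $\phi\in C_c^\infty(\R)$ and some $S$ as above. Namely, two sequences of empirical measures converge to the same compactly supported $\mu_0$ at $t=0$, while their distance at $t=1$ is bounded below. If $\omega(r)=r^\alpha$ with $0<\alpha<1$, then $\mu_0$ can be taken with a bounded density.
\end{enumerate}
\end{theorem}

Part (i) contains the theorem of \cite{PD}. Indeed, the supports there stay in a fixed ball, so $\phi$ can be truncated, and convergence for $\rho$ is equivalent to convergence in every Wasserstein distance. Part (ii) shows that $r$ cannot be replaced by $r^\alpha$ in \eqref{eq:osc}.

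\begin{proof}
(i) By the method of characteristics (see \cite[Section 8.1]{AGS}), a weak solution has the form $\mu_t=X_t\#(w_t\mu_0)$. Here $X_t$ is the flow of $V[\mu_t]$, and $w_t=\exp\int_0^tS[\mu_\tau](X_\tau)\,d\tau$. Let $\mu'_t=X'_t\#(w'_t\mu'_0)$ be a second solution, and let $\delta>\rho(\mu_0,\mu_0')$. By Kantorovich duality, there is a coupling $\pi$ of $\mu_0$ and $\mu_0'$ with $\int\min(1,|x-y|)\,d\pi\le\delta$. Set
\[
\xi(t):=\int\min(1,|X_t(x)-X'_t(y)|)\,d\pi,\qquad\eta(t):=\int|w_t(x)-w'_t(y)|\,d\pi.
\]
Since the weights are bounded, $\rho(\mu_t,\mu_t')\lesssim\xi+\eta$. The equations for $X$ and $w$, together with \eqref{eq:modulus} and Jensen's inequality, give
\[
\xi(t)\le\delta+C\int_0^t(\xi+\eta),\qquad\eta(t)\le C\int_0^t\big(\eta+\omega(\xi)\big).
\]
By Gronwall's lemma, $\eta\lesssim\int_0^t\omega(\xi)$ and $\xi\le z:=C\delta+C\int_0^t\!\int_0^\tau\omega(\xi)$. We have $z'\ge0$, $z'(0)=0$ and $z''\le C\omega(z)$. Hence $(z')^2\le2Cz\omega(z)$, and
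\[
\int_{C\delta}^{z(T)}\frac{dr}{\sqrt{r\omega(r)}}\le\sqrt{2C}\,T.
\]
Thus $z(T)\to0$ as $\delta\to0$, uniformly over all pairs of solutions. This proves uniqueness. It also proves the convergence statement, since empirical measures are weak solutions. Finally, for discrete approximations of $\mu_0$, the empirical measures given by Peano's theorem form a Cauchy sequence. Its limit is a weak solution, because $\phi$ and $S$ are bounded and continuous.

(ii) We first find a compact set $Y\subset[0,L]$, with $L\ge1$, and a probability measure $\varpi$ on $Y$ such that
\begin{equation}\label{eq:W}
W(\xi):=\int\omega(\dist(z+\xi,Y))\,d\varpi(z)\qquad\text{satisfies}\qquad\int_0^1\Big(\int_0^\xi W\Big)^{-1/2}d\xi<\infty.
\end{equation}
For general $\omega$, take $Y=\{0\}$. Then $\int_0^\xi W\ge\frac12\xi\omega(\xi)$ by concavity.

For $\omega(r)=r^\alpha$, lay out consecutively, for $n=0,1,\dots$, a number $\lceil2^{n(1+\alpha)/2}\rceil$ of intervals of length $2^{1-n}$. Their total length is finite. Let $Y$ be the closure of the union of their leftmost eighths, and let $\varpi$ be the normalized Lebesgue measure on $Y$. A shift by $\xi\in[2^{-n-1},2^{-n}]$ moves the $n$-th generation to distance at least $2^{-n-2}$ from $Y$. Hence $W(\xi)\gtrsim\xi^{(1+\alpha)/2}$, and \eqref{eq:W} holds.

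Let $J_0:=[0,2L]$, $J_1:=[10L,11L]$ and $J_2:=[30L,31L]$. Choose smooth cutoffs $\zeta_k$ with disjoint compact supports, equal to $1$ on $J_k$, and set
\[
S(x,y,z):=\big(\zeta_1(x)\zeta_2(y)-\zeta_2(x)\zeta_1(y)\big)\,\zeta_0(z)\,\omega(\dist(z,Y)).
\]
This kernel is bounded and skew-symmetric, and it satisfies \eqref{eq:modulus}. Let $\phi$ be smooth and supported in $[7L,12L]\cup[27L,32L]$, with $\phi=1$ on $[8L,11L]$ and $\phi=-1$ on $[28L,31L]$. Let $\mu_0$ be the sum of $\frac12\varpi$ and of uniform measures of mass $\frac14$ on $J_1$ and on $J_2$.

We approximate these three parts by discrete measures supported in $Y$, $J_1$ and $J_2$, with masses $\frac12$, $M_1=\frac14+\delta$ and $M_2=\frac14-\delta$, where $0\le\delta\le\frac18$. The corresponding discrete versions $W_N\ge0$ of $W$ satisfy $W_N(0)=0$ and converge uniformly to $W$ on $[0,1]$. Up to time $1$, \eqref{eq:micro} has solutions in which the agents in $J_1\cup J_2$ do not move, while the others keep their weights and are translated by $\xi(t)$. The system reduces to
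\[
\dot\xi=M_1-M_2,\qquad\dot M_1=-\dot M_2=\tfrac12M_1M_2\,W_N(\xi),\qquad\xi(0)=0.
\]
For $\delta=0$, there is a stationary solution, which gives the first sequence. For $\delta>0$, we have $\dot\xi>0$. Also, $M_1M_2\ge c$ on $[0,1]$, for some $c>0$ independent of $N$ and $\delta$. Therefore $\dot\xi^2\ge4\delta^2+2c\int_0^\xi W_N$. If $\delta=\delta_N\to0$ slowly enough, this implies $\dot\xi^2\ge2c\int_0^\xi W$ for large $N$. By \eqref{eq:W}, $\xi(1)$ is then bounded below independently of $N$, which gives the second sequence.
\end{proof}

\appendix
\section{Appendix}

\subsection{Existence for the microscopic model}\label{app:micro}

\begin{proof}[Proof of Proposition \ref{prop:micro}]
Assume first that $S$ is smooth, so that a local solution exists. Skew-symmetry preserves the total weight, and $m_i(0)e^{-\bar St}\le m_i\le1$. We bound the mutual distances from below. The constants may depend on $N$ and on the initial data, but they depend on $S$ only through $\bar S$.

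For a set $I$ of at least two indices, let $\bar x_I$ be the weighted barycenter of the corresponding agents, and let $Z_I:=\sum_{i\in I}m_i|x_i-\bar x_I|^2$. This quantity is comparable to the squared diameter of the group, and
\[
\dot Z_I=\sum_{i\in I}\theta_im_i|x_i-\bar x_I|^2+2\sum_{i\in I}m_i(x_i-\bar x_I)\cdot\dot x_i.
\]
The singular interactions within $I$ contribute $-\sum_{i,j\in I}m_im_j(x_i-x_j)\cdot\B\nabla g(x_i-x_j)$. This is non-negative, because $-\nabla g(x)$ is a positive multiple of $x$. If all other agents are at distance at least $c$ from the group, the remaining velocity field is Lipschitz on the group, and then $\dot Z_I\ge-C_cZ_I$.

This bounds $Z_I$ from below when $I$ contains all the agents. We continue by downward induction on the size of $I$. If $Z_{I\cup\{j\}}$ is bounded below for every $j\notin I$, then the group is separated from the other agents whenever $Z_I$ is below a fixed threshold. Thus $\dot Z_I\ge-CZ_I$ below this threshold, and $Z_I$ is bounded below up to time $T$. Taking $|I|=2$, we see that the agents stay separated. Their velocities are bounded, so the solution exists on $[0,T]$.

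For general $S$, mollify with the same compactly supported mollifier in each variable, which preserves skew-symmetry. The solutions are uniformly Lipschitz and uniformly separated. Along a subsequence, they converge uniformly and the rates $\theta_i$ converge weakly-$*$ in $L^\infty(0,T)$. Fatou's lemma gives the inequalities of Definition \ref{def:micro}.
\end{proof}

\subsection{Existence for the macroscopic model}\label{app:macro}

\begin{proof}[Proof of existence in Theorem \ref{th:existence}]
Replace $g$ by $g^\eta:=\int_\eta^1G_r\,d\lambda(r)$, and mollify $K_0$ and $S$ at scale $\eta$. By Theorem \ref{th:threshold}(i), the regularized equation has a global solution, given by characteristics. We prove the bounds of Definition \ref{def:macro} uniformly in $\eta$.

(i) Since $\partial_rG_r=2r\Delta G_r$ and $\sigma\ge1$, an integration by parts gives
\[
-\Delta g^\eta=\tfrac12\eta^{2\sigma-2}G_\eta-\tfrac12G_1+(\sigma-1)\int_\eta^1r^{2\sigma-3}G_r\,dr\ge-\tfrac12G_1.
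\]
The singular part of the velocity has divergence $-c\Delta g^\eta*\mu$. The full divergence is therefore bounded below, and $\|\mu_t\|_\infty\le e^{Ct}\|\mu_0\|_\infty$. As $|\nabla g^\eta|\le|\nabla g|\in L^1$, the velocity and the support are bounded on $[0,T]$.

(ii) We use Sobolev energy estimates, as is done without weights in \cite{CJ}. The regularized solution is smooth. Let $m:=d+3$, and work on the time interval on which $\|\mu_t\|_{H^m}\le2\|\mu_0\|_{H^m}$ and the support stays within distance one of the initial support. There, $\|\mu_t\|_{W^{2,\infty}}$ and the velocity are bounded. It suffices to bound $\frac d{dt}\|\partial^\ell\mu_t\|_2^2$ from above for $|\ell|=m$, the case $\ell=0$ being immediate.

By translation invariance, derivatives of $S[\mu]$ fall on $\mu$, so $S[\mu]$ is bounded in $W^{m,\infty}$. Likewise, $K_0*\mu$ is bounded in $W^{m+1,\infty}$. The contributions of these two terms are thus bounded.

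Let $w:=-\B\nabla g^\eta*\mu$, $\mathcal L:=-\Delta g^\eta*$ and $f:=\partial^\ell\mu$. We expand $\partial^\ell(w\cdot\nabla\mu+c\mu\mathcal L\mu)$ by the Leibniz rule. Since $g^\eta$ is bounded in $L^1$, the Sobolev embedding bounds in $L^2$ all the terms except
\[
w\cdot\nabla f,\qquad-(\B\nabla g^\eta*f)\cdot\nabla\mu,\qquad c\,\ell_j\,\partial_j\mu\;\mathcal L\partial^{\ell-e_j}\mu,\qquad c\mu\mathcal Lf.
\]
We test these against $f$. The first is handled by an integration by parts. For the second, symmetrization and the bound $\||x|\nabla g^\eta\|_1\lesssim1$ give
\begin{equation}\label{eq:sym}
\Big|\int v\cdot(\nabla g^\eta*f)\,f\Big|\lesssim\|\nabla v\|_\infty\|f\|_2^2.
\end{equation}
For the third, let $\psi:=\partial^{\ell-e_j}\mu$. Two integrations by parts give
\[
\int\partial_j\mu\,\partial_j\psi\,\mathcal L\psi=-\sum_k\int\partial_j\mu\,(\partial_jg^\eta*\partial_k\psi)\,\partial_k\psi+O(1),
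\]
and \eqref{eq:sym} applies with $\partial_k\psi$ in place of $f$. For the fourth, only a lower bound is needed, and
\[
\int\mu f\,\mathcal Lf=\int_\eta^1\!\int\big(\nabla\gamma_r*(\mu f)\big)\cdot(\nabla\gamma_r*f)\,dx\,d\lambda(r).
\]
Since $\mu\ge0$ has a bounded Hessian, $|\nabla\mu|\lesssim\sqrt\mu$. Hence
\[
|\nabla\gamma_r*(\mu f)-\mu\,\nabla\gamma_r*f|\lesssim(\sqrt\mu+r)\,\gamma_{2r}*|f|,\qquad r|\nabla\gamma_r*f|\lesssim\gamma_{2r}*|f|.
\]
By Young's inequality, the inner integral is at least $-C\|f\|_2^2$. The required bounds thus hold on a time interval independent of $\eta$.

In both cases, the regularized solutions are uniformly Lipschitz in time for $\rho$, so a subsequence converges at every time. The densities and their tensor powers converge weakly-$*$ in $L^\infty$. The kernels $S$ and $K_0$ converge in $L^1_{\mathrm{loc}}$, and so does $\nabla g^\eta$ in case (i). In case (ii), the densities converge in $C^1$, and $\nabla g^\eta*\mu=g^\eta*\nabla\mu$ converges uniformly. We can therefore pass to the limit in the weak formulation.
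\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem{AP} N. Ayi and N. Pouradier Duteil. Mean-field and graph limits for collective dynamics models with time-varying weights. arXiv:2012.08807.

\bibitem{BCG} I. Ben-Porat, J. A. Carrillo, and S. T. Galtung. Mean field limit for one dimensional opinion dynamics with Coulomb interaction and time dependent weights. arXiv:2306.01099.

\bibitem{BCH} I. Ben-Porat, J. A. Carrillo, and A. Holzinger. Well-posedness and mean-field limit of discontinuous weighted dynamics via the relative entropy method. arXiv:2603.03629.

\bibitem{BCJ1} I. Ben-Porat, J. A. Carrillo, and P.-E. Jabin. The graph limit for a pairwise competition model. arXiv:2311.11536.

\bibitem{BCJ2} I. Ben-Porat, J. A. Carrillo, and P.-E. Jabin. Singular flows with time-varying weights. arXiv:2503.02276.

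\bibitem{BB} K. Bo{\l}botowski and G. Bouchitt\'e. Sharp inequalities between Zolotarev and Wasserstein distances in $\mathcal P_2(\R^d)$. arXiv:2511.00232.

\bibitem{CJ} Y.-P. Choi and I.-J. Jeong. Classical solutions for fractional porous medium flow. \emph{Nonlinear Anal.}, 210, 2021.

\bibitem{CISS} G. Crippa, M. Inversi, C. Saffirio, and G. Stefani. Existence and stability of weak solutions of the Vlasov--Poisson system in localized Yudovich spaces. arXiv:2306.00523.

\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98, 1989.

\bibitem{Dob} R. L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.}, 13, 1979.

\bibitem{Due} M. Duerinckx. Mean-field limits for some Riesz interaction gradient flows. \emph{SIAM J. Math. Anal.}, 48, 2016.

\bibitem{Haj} P. Haj{\l}asz. Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.}, 5, 1996.

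\bibitem{HRS1} E. Hess-Childs, M. Rosenzweig, and S. Serfaty. A sharp commutator estimate for all Riesz modulated energies. arXiv:2511.13461.

\bibitem{HRS2} E. Hess-Childs, M. Rosenzweig, and S. Serfaty. Another look at regularity in transport-commutator estimates. arXiv:2601.02326.

\bibitem{HM} T. Holding and E. Miot. Uniqueness and stability for the Vlasov--Poisson system with spatial density in Orlicz spaces. arXiv:1703.03046.

\bibitem{JQWZ} N. Jiang, Z. Qiao, J. Wu, and J. Zhang. Quantitative mean-field limits for repulsive Coulomb flows at bounded density and Riesz weak--strong stability. arXiv:2608.16655.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.}, 55, 1986.

\bibitem{MPP} S. McQuade, B. Piccoli, and N. Pouradier Duteil. Social dynamics models with time-varying influence. \emph{Math. Models Methods Appl. Sci.}, 29, 2019.

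\bibitem{NRS} Q. H. Nguyen, M. Rosenzweig, and S. Serfaty. Mean-field limits of Riesz-type singular flows. \emph{Ars Inven. Anal.}, Paper No. 4, 2022.

\bibitem{NS} Q. H. Nguyen and S. Serfaty. Singular mean-field limits via a multiscale mollification metric. arXiv:2607.10686.

\bibitem{PD} N. Pouradier Duteil. Mean-field limit of collective dynamics with time-varying weights. arXiv:2103.06527.

\bibitem{Ros} M. Rosenzweig. The mean-field approximation for higher-dimensional Coulomb flows in the scaling-critical $L^\infty$ space. \emph{Nonlinearity}, 35, 2022.

\bibitem{RS} M. Rosenzweig and S. Serfaty. Sharp commutator estimates of all order for Coulomb and Riesz modulated energies. arXiv:2407.15650.

\bibitem{Ser} S. Serfaty. Mean field limit for Coulomb-type flows (appendix with M. Duerinckx). \emph{Duke Math. J.}, 169, 2020.

\end{thebibliography}

\end{document}
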